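\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Lm}{\Lambda_{\max}}
\newcommand{\Lt}{\Lambda_{1\to2}}
\newcommand{\Qin}{Q_{\mathrm{in}}}

\title{\bfseries Hamiltonian simulation with optimal query complexity\\and linear gate overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a quantum algorithm that approximates $e^{-iHt}$ to error $\epsilon$, for a $d$-sparse $N\times N$ Hamiltonian with $b$-bit entries, using the optimal number of queries and $\cO(\log N+b+\log\log(\tau/\epsilon))$ gates per query, where $\tau=t\sqrt d\|H\|_{1\to2}$. Low's algorithm [STOC 2019] has gate overhead $\cO(\log N+b)$ but loses a subpolynomial factor in queries. Recent algorithms remove that factor at the price of a gate overhead polynomial in $\log(1/\epsilon)$. We keep their query count and reduce the precision dependence of the overhead exponentially. All of these algorithms rely on a position oracle that acts in place, and we determine how often it has to. Only $\cO(t\|H\|_1+\log(1/\epsilon))$ queries need be in place, which is fewer by a factor of up to $\sqrt d$, and we prove a matching lower bound at constant error. As a consequence, simulation from ordinary unsorted adjacency lists has query complexity $\Theta(t\sqrt d\|H\|_1)$, or $\Theta(td^{3/2}\|H\|_{\max})$ in terms of the largest entry.
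\end{abstract}

\tableofcontents

\section{Introduction}
Sparse Hamiltonians~\cite{ATS03} are the standard general model for quantum simulation. One is given a Hermitian matrix $H\in\mathbb C^{N\times N}$ with at most $d$ nonzero entries per row, a time $t>0$ and an error $0<\epsilon\le1/2$, and must build a circuit for $e^{-iHt}$. The matrix is available through oracles.

\begin{definition}[Sparse matrix oracles]\label{def:oracles}
For each row $j$, let $f(j,\cdot)$ be a permutation of $[N]$ whose first $d$ values, the \emph{list} of $j$, include every $k$ with $H_{jk}\ne0$. The \emph{value}, \emph{in-place} and \emph{out-of-place} oracles are
\begin{align*}
O_H\ket{j,k,z}&=\ket{j,k,z\oplus H_{jk}},\\
O_F\ket{j,l}&=\ket{j,f(j,l)},\\
O_L\ket{j,l,z}&=\ket{j,l,z\oplus f(j,l)}\qquad(l\le d).
\end{align*}
As in~\cite{Low19}, entries are given exactly in polar fixed-point form. The modulus is a known unit $u$ times an integer of at most $b$ bits, and the phase is $2\pi$ times a fraction of at most $b$ bits. Inverse and controlled calls are allowed.
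\end{definition}

The usual model supplies $O_H$ and $O_F$; two calls to $O_F$ simulate $O_L$. Besides queries, we count the additional arbitrary two-qubit gates. Costs are expressed through known upper bounds
\[
\Lm\ge\max_{j,k}|H_{jk}|,\qquad
\Lt\ge\|H\|_{1\to2}=\max_k\Big(\sum_j|H_{jk}|^2\Big)^{1/2},\qquad
\Lambda_1\ge\|H\|_1=\max_k\sum_j|H_{jk}|.
\]
By lowering redundant bounds, or supplying missing ones, we may assume
\begin{equation}\label{eq:normal}
\Lt/\sqrt d\le\Lt^2/\Lambda_1\le\Lm\le\Lt .
\end{equation}
Throughout, logarithms are natural and
\[
\tau=t\sqrt d\Lt,\quad \tau_-=\frac{t\Lt^2}{\Lm},\quad \tau_+=td\Lm,\quad
L=\log\frac1\epsilon,\quad r=\left\lceil\frac{L}{\log(e+L/\tau_-)}\right\rceil .
\]
Thus $\tau_-\tau_+=\tau^2$, $\tau_-\le\tau\le\tau_+\le d\tau_-$, and $\tau_-\le t\Lambda_1$.

Quantum signal processing simulates $H$ with $\cO(\tau_++L)$ queries~\cite{LC17b}. Low~\cite{Low19} replaced $\tau_+$ by $\tau$, up to a subpolynomial factor. His theorem has two parts: $\tau(\log(\tau/\epsilon))^{\cO(\sqrt{\log d})}$ queries, and $\cO(\log N+b)$ gates per query. He also showed that $\Omega(\tau)$ queries are needed.

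The first part was settled in 2026. Li and Wang~\cite{LW26}, Low~\cite{Low26}, and Berry, Rawat, Simon and Low~\cite{BRSL26} reduced the query count to $\cO(\tau+\sqrt{\tau_+L}+L)$. The last of these papers goes on to replace $L$ by $r$, and proves a matching lower bound. The second part did not carry over. The circuit of~\cite{LW26} spends $\operatorname{poly}(\log N+b+\log(Q/\epsilon))$ gates on each of its $Q$ queries. That of~\cite{BRSL26}, which builds on~\cite{CGJ+26}, also has an overhead polylogarithmic in $1/\epsilon$. Our main result combines the optimal query count with essentially the original overhead.

\begin{theorem}[Sparse Hamiltonian simulation with linear gate overhead]\label{thm:main}
Let $H$ be $d$-sparse, with oracles $O_H,O_F$ and known bounds $\Lm,\Lt$. Put $W=\log N+b+\log\log\frac{\tau+4}{\epsilon}$. Then $e^{-iHt}$ can be approximated to error $\epsilon$ on $\cO(W)$ qubits, with
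\begin{equation}\label{eq:main}
C_{\mathrm{queries}}=\cO\big(\tau+\sqrt{\tau_+r}+r\big),\qquad
C_{\mathrm{gates}}=\cO\big((\tau+\sqrt{\tau_+r}+r)\,W\big).
\end{equation}
\end{theorem}

The query bound in~\eqref{eq:main} is that of~\cite{BRSL26}, and we claim no novelty for it. We prove it again because the gate count depends on the construction. The gate and qubit counts are new. The overhead is linear in the length of the oracle registers, and the time and precision enter it only through a double logarithm. It is exactly Low's $\cO(\log N+b)$ unless $\log((\tau+4)/\epsilon)$ is superpolynomial in $N2^b$. The only coherent arithmetic is counting and comparing integers.

Our second result weakens the oracle assumption. A call to $O_F$ erases the list position $l$, so it must in effect look up a column in a list. For an unsorted list this is a search over $d$ items. Early algorithms~\cite{BACS07} needed only $O_L$. The in-place form came with quantum walks~\cite{BC12,BCK15}, and the algorithms above use it at every step. Most of these calls can be avoided.

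\begin{theorem}[Simulation with few in-place queries]\label{thm:inplace}
Suppose that $O_L$ and the bound $\Lambda_1$ are also available. Then $e^{-iHt}$ can be approximated to error $\epsilon$ with
\begin{align*}
Q&=\cO\big(\tau+\sqrt{\tau_+L}+L\big)&&\text{queries to $O_H$ and $O_L$},\\
\Qin&=\cO(t\Lambda_1+L)&&\text{queries to $O_F$},
\end{align*}
using $\cO((\tau+\sqrt{\tau_+L}+L)W)$ gates and $\cO(W)$ qubits.
\end{theorem}

Here $t\Lambda_1$ lies between $\tau/\sqrt d$ and $\tau$. Uniform spectral amplification~\cite{LC17a} can be rearranged to make a similar number of in-place calls, up to logarithms. Its total cost $t\sqrt{d\Lm\Lambda_1}$, however, can exceed $\tau$ by a factor $d^{1/4}$. The remaining in-place calls can be removed only by paying for the search.

\begin{theorem}[Lower bound on in-place queries]\label{thm:lower}
Let $d\ge2$ and $t\Lambda_1\ge10$, and let the norm bounds satisfy~\eqref{eq:normal}. There are $N$ and $b$ such that any algorithm that simulates all $d$-sparse Hamiltonians obeying these bounds, to error $1/32$, with $\Qin$ queries to $O_F$ and $Q$ queries to $O_H$ and $O_L$, has
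\[
\Qin+Q/\sqrt d=\Omega(t\Lambda_1).
\]
\end{theorem}

Together the two theorems determine the complexity in the original out-of-place model.

\begin{corollary}[Simulation from adjacency lists]\label{cor:lists}
With $O_H$ and $O_L$ alone, $\cO(\sqrt d\,(t\Lambda_1+L))$ queries suffice. For $d\ge2$, $t\Lambda_1\ge10$ and constant $\epsilon\le1/32$, the worst-case query complexity is $\Theta(t\sqrt d\Lambda_1)$. It is therefore $\Theta(td\Lt)$ if only $\Lt$ is known, and $\Theta(td^{3/2}\Lm)$ if only $\Lm$ is known.
\end{corollary}

So neither the $\sqrt d$ scaling of~\cite{Low19} nor the linear scaling of~\cite{BCK15,LC17b} survives without an in-place oracle.

Theorem~\ref{thm:main} also applies to implementing a unitary from its entries~\cite{BC12}. The optimal $\cO(\sqrt d)$ queries were obtained in~\cite{BHK26,LW26,BRSL26}. We add a linear gate overhead.

\begin{corollary}[Black-box unitary implementation]\label{cor:unitary}
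Given the oracles $O_H,O_F$ for a $d$-sparse unitary and for its adjoint, the unitary can be implemented to any constant error with $\cO(\sqrt d)$ queries and $\cO(\sqrt d\,(\log N+b))$ gates.
\end{corollary}

The algorithm has three layers. Each matrix entry is turned exactly into a small unitary. A feedback loop around these unitaries produces the Cayley transform of $H$, and a counter chains many such loops into one machine. Finally, the chain runs a program that turns Cayley transforms into $e^{-iHt}$.

Section~\ref{sec:overview} describes these layers and their origins. Section~\ref{sec:cascade} analyzes the machine. Section~\ref{sec:sparse} proves Theorems~\ref{thm:main} and~\ref{thm:inplace}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The corollaries follow in Sections~\ref{sec:lists} and~\ref{sec:unitary}, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:program} constructs the program.

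\section{Overview of algorithms}\label{sec:overview}
A circuit $\mathcal C$ \emph{block-encodes} $A$ if $(\bra0\otimes I)\mathcal C(\ket0\otimes I)=A$. It approximates a unitary $V$ to error $\delta$ if $\|A-V\|\le\delta$. In that case, for unit vectors $\psi$,
\begin{equation}\label{eq:vector}
\|\mathcal C\ket0\ket\psi-\ket0V\ket\psi\|\le\sqrt{2\delta},
\end{equation}
so such circuits can be run in sequence on the same ancillas. Gate parameters that do not depend on $H$ are computed classically and are not counted. We use the facts that $p$-bit integers can be incremented and compared with $\cO(p)$ gates~\cite{CDKM04}, and that any state of dimension $J$ can be prepared with $\cO(J)$ gates~\cite{SBM06}.

Write $\Cay(X)=(1-iX)(1+iX)^{-1}$ for the Cayley transform. It is useful here because a transducer~\cite{BJY24} for $\Cay(H/v)$, with $v\gtrsim\sqrt d\Lt$, can be built from the entries of $H$. That idea, the lift of $H$ to its edges, and the analysis by transfer functions come from~\cite{LW26,Low26,BRSL26}. The circuits of~\cite{LW26,BRSL26} divide time into $\operatorname{poly}(1/\epsilon)$ slices, which they address and couple in superposition at every step. They also compute rotation angles from each entry. We avoid both costs. In place of time slices we use a short sequence of Cayley transforms.

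\begin{definition}[Program]
A \emph{program} of length $J\ge2$, a power of two, consists of unitaries $V_0,\dots,V_{J-1}$ on an ancilla register and diagonal matrices $\Sigma_0,\dots,\Sigma_{J-1}$ on that register with entries in $\{0,\pm1\}$. Its value at a Hermitian $X$ is
\[
\mathcal V(X)=V_{J-1}\Cay(\Sigma_{J-1}\otimes X)\cdots V_0\Cay(\Sigma_0\otimes X).
\]
Its \emph{selection cost} is the number of gates needed to apply $\sum_k\ket k\bra k\otimes V_k$, and to compute the entry of $\Sigma_k$ from $k$ and the ancilla.
\end{definition}

All instructions of a program will be active at once, in superposition, so the selection cost is paid for every query. A generic signal-processing sequence has selection cost $\Theta(J)$. We instead repeat a step of logarithmic length, and repair its small error by a linear combination of plain powers of $\Cay(X)$. Such a correction is in the spirit of Berry and Novo~\cite{BN16}.

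\begin{lemma}[A program with logarithmic selection cost]\label{lem:program}
There are constants $c_0,M_0$ with the following property. For every integer $M\ge M_0$ and every $0\le\theta\le M$, there is a program of length $J\le c_0M$, with $\cO(\log M)$ ancillas and selection cost $\cO(\log M)$, such that
\[
\big\|\nu_1\bra{\phi'}\mathcal V(X)\ket\phi-e^{-i\theta X}\big\|\le(c_0\|X\|)^M\qquad\text{whenever }\|X\|\le1.
\]
Here $\nu_1\in[1,4/3]$ is known, and the ancilla states $\phi,\phi'$ take $\cO(M)$ gates to prepare.
\end{lemma}

To run a program we need a unitary whose compression imitates $X$ in the following sense.

\begin{definition}[Response]
Let $\Pi=I\otimes\ket{\mathrm{ref}}\bra{\mathrm{ref}}$, and identify its range with the system. The \emph{response} of a unitary $U$ is the rational function $B$ defined by
\begin{equation}\label{eq:response}
\Pi\,\frac{1-zU}{1+zU}\,\Pi=s+(1-s^2)B(s),\qquad z=\frac{1-s}{1+s}.
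\end{equation}
\end{definition}

For $U=\Cay(E)$, direct substitution gives
\begin{equation}\label{eq:responseE}
B(s)=\Pi\frac{iE}{1+isE}\Pi=i\Pi E\Pi+s\,\Pi E(1+isE)^{-1}E\Pi .
\end{equation}
Thus $B(0)$ is the compression of $iE$, and the variation of $B$ is controlled by $\|E\Pi\|$ rather than by $\|E\|$.

\begin{theorem}[Running a program by a cascade]\label{thm:cascade}
Let $m\ge4$ be even, $n\ge1$ an integer, and $0<\lambda\le1/4$. Put $s_0=\tan(\pi/m)\in[\pi/m,4/m]$ and
\[
\mathcal R=\{s:\ \operatorname{Re}s\le0,\ |s|\le s_0/(2\lambda),\ |s-is_0|\ge\lambda s_0,\ |s+is_0|\ge\lambda s_0\}.
\]
Let $X$ be Hermitian. For $\sigma\in\{0,\pm1\}$, let $U_\sigma$ be a unitary whose response has no pole in $\mathcal R$ and satisfies
\begin{equation}\label{eq:hyp}
B_\sigma(0)=i\sigma X,\qquad \|B_\sigma(s)-i\sigma X\|+\|sB_\sigma(s)\|\le\lambda/m\quad(s\in\mathcal R).
\end{equation}
For any program of length $J$, put $J'=J+mn$. There is a circuit of $2J'$ steps that block-encodes $\Phi/\nu$, where $\nu\le\sqrt2$ is known and
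\[
\|\Phi-\mathcal V(X)\|\le e^{3\lambda J/m}(2\sqrt\lambda)^n .
\]
A step uses one controlled $U_\sigma$, with $\sigma$ held in a register, and $\cO(1)$ selections and tests of $\Pi$. It uses $\cO(\log J')$ further gates on average, and $\cO(\log J')$ further qubits.
\end{theorem}

We obtain $U_\sigma$ by rounding each entry of $H$, without bias, to zero or to a power of two. The rounding is done by an inequality test, as in~\cite{SLSB19,Low19}, so only $\cO(b)$ rotation angles ever occur. All large entries are rounded to one common value. This confines the nearby poles of the response to $\pm is_0$, which is why $r$ appears in place of $L$.

For Theorem~\ref{thm:inplace}, the one operation that needs $O_F$ is moved behind a partial reflector. The amplitude that passes the reflector waits in a buffer, and one in-place query serves the whole buffer. Calling different oracles at different rates is an idea from~\cite{BJY24}.

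\section{Hamiltonian simulation by a cascade of Cayley transforms}\label{sec:cascade}
The circuit below is a form of the transducer reuse of~\cite{BJY24}. Cancelling its error by a polynomial filter, with an extra averaging factor to control the normalization, is due to Chen, Gao, Wang and Zhou~\cite{CGWZ26}. Distinct input and output clock states are used in~\cite{LW26}.

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
\emph{One loop.} Fix $\sigma$, drop it from $U$ and $B$, and write $\Pi^\perp=1-\Pi$. For $|z|<1$ define
\[
C(z)=\sum_{j\ge1}z^j\,\Pi U(-\Pi^\perp U)^{j-1}\Pi=z\widetilde C,\qquad \widetilde C=\Pi U(1+z\Pi^\perp U)^{-1}\Pi .
\]
Splitting each power of $-U$ at its first return to $\Pi$ gives $\Pi(1+zU)^{-1}\Pi=(1+C(z))^{-1}$. The left side of~\eqref{eq:response} is therefore $2(1+C)^{-1}-1$. Solving for $C$, we obtain the identity of rational functions
\begin{equation}\label{eq:Ctilde}
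\widetilde C=\big(1-(1+s)B\big)\big(1+(1-s)B\big)^{-1}.
\end{equation}
At $s=0$ this equals $\Cay(\sigma X)$.

We need two bounds. First, take $\psi$ in the range of $\Pi$ and put $x=(1+z\Pi^\perp U)^{-1}\psi$. Then
\[
\|\psi\|^2+|z|^2\|\Pi^\perp Ux\|^2=\|x\|^2=\|\widetilde C\psi\|^2+\|\Pi^\perp Ux\|^2 .
\]
So $\|\widetilde C\|\le1$ for $|z|<1$. Being rational, $\widetilde C$ has no pole on $|z|=1$ and obeys the same bound there.

Second, let $s\in\mathcal R$. By~\eqref{eq:hyp}, the numerator and denominator in~\eqref{eq:Ctilde} are within $\lambda/m$ of $1-i\sigma X$ and $1+i\sigma X$. For every vector $x$ we have $\|(1-i\sigma X)x\|=\|(1+i\sigma X)x\|\ge\|x\|$. Hence the denominator is invertible, and
\begin{equation}\label{eq:Cbound}
\|\widetilde C\|\le\frac{1+\lambda/m}{1-\lambda/m}\le e^{3\lambda/m}\qquad(s\in\mathcal R).
\end{equation}

\emph{The machine.} Add the program ancilla and a counter $k\in\mathbb Z_J$. Let $U_{\Sigma_k}$ apply $U_\sigma$, where $\sigma$ is the entry of $\Sigma_k$ at the current ancilla value. Define the unitary
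\[
T=\Big(\sum_k\ket{k+1}\bra k\otimes V_k\otimes\Pi-I\otimes I\otimes\Pi^\perp\Big)\sum_k\ket k\bra k\otimes U_{\Sigma_k}.
\]
Let $\Pi_0=\ket0\bra0\otimes I\otimes\Pi$, and let $F_j=\Pi_0T(\Pi_0^\perp T)^{j-1}\Pi_0$ be the amplitude of a first return to $\Pi_0$ at step $j$. The counter advances exactly when the state returns to $\Pi$, so a first return to $\Pi_0$ consists of $J$ successive loops. Therefore
\[
\sum_{j\ge1}F_jz^j=z^J\widetilde F,\qquad \widetilde F=V_{J-1}\widetilde C_{\Sigma_{J-1}}\cdots V_0\widetilde C_{\Sigma_0}.
\]
We regard $\widetilde F$ as a rational function of $w=1/z=(1+s)/(1-s)$. It equals $\mathcal V(X)$ at $w=1$. Its norm is at most $1$ for $|w|\ge1$, and at most $e^{3\lambda J/m}$ for $s\in\mathcal R$.

\emph{Input and output.} Add a flag qubit and a clock $a\in\{0,\dots,2J'-1\}$. \emph{Slot} $a$ consists of the states with flag $0$, clock $a$, and the other registers in the range of $\Pi_0$. The machine occupies the states with flag $1$ and clock $0$. In step $a$ we exchange slot $a$ with the range of $\Pi_0$ in the machine, and then apply $T$ to the machine. If the machine starts empty and each slot $a$ starts with $\psi_a$, induction shows that slot $a$ ends with $\sum_{a'<a}F_{a-a'}\psi_{a'}$.

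Let $Y=J+Y_0+Y_1+\dots+Y_n$. The $Y_i$ are independent, $Y_0$ is uniform on $\{0,\dots,J'-1\}$, and the others are uniform on $\{0,\dots,m-1\}$. Put $p_a=\Pr[Y=a]$. Then $Y<2J'$ and $p_a\le1/J'$. Start the clock in the uniform superposition, and project it at the end onto $p/\|p\|_2$. The resulting block is $\Phi/\nu$, where
\[
\Phi=\mathbb E\sum_{j\le Y}F_j,\qquad \nu=\sqrt{2J'}\,\|p\|_2\le\sqrt2 .
\]
The exchange and the increment take $\cO(\log J')$ gates besides the test of $\Pi$. The two clock states take $\cO(J')$ gates in total. This proves the cost claims.

\emph{The error.} Write $h_m(w)=\frac1m\sum_{j<m}w^j$, so that $\mathbb E\,w^Y=w^Jh_m(w)^nh_{J'}(w)$. Expanding in powers of $1/w$ gives
\[
\Phi=\frac1{2\pi i}\oint_{|w|=2}\frac{\widetilde F(w)\,h_m(w)^n\,h_{J'}(w)}{w-1}\,dw .
\]
The residue at $w=1$ is $\mathcal V(X)$. The disc $|w|\le1$ corresponds to $\operatorname{Re}s\le0$ together with $s=\infty$. Every other pole therefore lies in the interior of one of three disjoint parts of that half-plane:
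\[
\mathcal B_\pm=\{|s\mp is_0|\le\lambda s_0\},\qquad \mathcal B_\infty=\{|s|\ge s_0/(2\lambda)\}.
\]
So $\Phi-\mathcal V(X)$ is the same integral taken over their boundaries. Each boundary point has $|w|=1$ or $s\in\mathcal R$, so $\|\widetilde F\|\le e^{3\lambda J/m}$ there.

We claim that $|h_m|\le2\sqrt\lambda$ on all three sets. The points $s=\pm is_0$ are $w=e^{\pm2\pi i/m}$, which are zeros of $h_m$. On $\mathcal B_\pm$ we have $|w-e^{\pm2\pi i/m}|\le2\lambda s_0\le8\lambda/m$. Since $|h_m'|\le m/2$ on the disc, $|h_m|\le4\lambda\le2\sqrt\lambda$.

For $\mathcal B_\infty$, use that $m$ is even, so $|1-w^m|\le\min\{2,m|1+w|\}$. This gives
\[
|h_m|\le\min\Big\{1,\ \frac{|1-s|}{m|s|},\ \frac1{|s|}\Big\}.
\]
Multiply the first two bounds if $|s|\le1$, and the last two if $|s|\ge1$. In both cases $|h_m|^2\le2/(m|s|)\le4\lambda/\pi$, which proves the claim.

Finally, $|h_{J'}(w)|\le2/(J'|w-1|)$ and $|dw|/|w-1|^2=|ds|/(2|s|^2)$. In the variable $1/s$, the set $\mathcal B_\infty$ is a half-disc of radius $2\lambda/s_0$. On $\mathcal B_\pm$ we have $|s|\ge3s_0/4$. Hence
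\[
\frac1{2\pi}\int\frac{|h_{J'}|\,|dw|}{|w-1|}\le\frac1{2\pi J'}\int\frac{|ds|}{|s|^2}
\le\frac{\pi+2}{2\pi J'}\Big(2+\frac{32}9\Big)\frac\lambda{s_0}\le1,
\]
because $J'\ge m$. Multiplying the three estimates gives the stated error.
\end{proof}

\section{Sparse Hamiltonian simulation with linear gate overhead}\label{sec:sparse}
We first treat a single segment of the evolution, with free parameters.

\begin{lemma}[One segment]\label{lem:segment}
There are constants $\lambda_0>0$ and $n_0$ with the following property. Let $0<\lambda\le\lambda_0$, let $n\ge\max\{n_0,\tau_-/\lambda^5\}$ be an integer, and let $m\ge4$ be even with $m^2n\ge2\tau_+$. Then $e^{-iHt}$ can be approximated to error $\cO(\lambda^{n/4})$ with $\cO(mn)$ queries, $\cO(mnW')$ gates and $\cO(W')$ qubits, where $W'=\log N+b+\log(mn)$.

If in addition $\lambda=\lambda_0$ and $m^2n\ge4\tau_+/\lambda_0$, only $\cO(n+t\Lambda_1)$ of the queries need be in place.
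\end{lemma}

For the proof, set
\[
\alpha=m^2n/t\ge2d\Lm,\qquad v=\alpha s_0,\qquad X=H/v,\qquad\text{so that}\qquad \pi mn\le tv\le4mn .
\]

\subsection{Exact edge operators}\label{sec:edge}
The \emph{edge space} has basis $\ket{j,l,y,c}$, where $j\in[N]$, $l\in[d]$, $0\le y<2^b$ and $c\in\{0,1\}$. The pair $(j,l)$ stands for the entry $H_{kj}$ with $k=f(j,l)$. If this entry is nonzero, there is a unique $l'\in[d]$ with $f(k,l')=j$, and we set
\[
S\ket{j,l,y,c}=\frac{H_{kj}}{|H_{kj}|}\ket{k,l',y,c}.
\]
On zero entries $S$ is the identity. Thus $S$ is Hermitian and $S^2=1$.

Write $|H_{kj}|=uq$ for an integer $q$ of bit length $p$, so that $q<2^p\le2q$ when $q\neq0$. Let $P\le b$ be the bit length of the largest value of $q$ that the format and the bound $\Lm$ allow. Then $du2^P\le2d\Lm\le\alpha$. In the state $\ket{\mathrm{ref}}$, let $l$ and $y$ be in uniform superposition, and let $c=1$ with probability $du2^P/\alpha$. Preparing this state, or testing $\Pi$, takes $\cO(\log d+b)$ gates.

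Define a diagonal operator $\kappa\ge0$ by
\begin{equation}\label{eq:round}
v\kappa=\begin{cases}
du2^p\cdot[\,y\bmod2^p<q\,]&\text{if }du2^p\le\lambda\alpha\quad\text{(small entries)},\\
\alpha\,c\cdot[\,y\bmod2^P<q\,]&\text{otherwise}\quad\text{(large entries)},
\end{cases}
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. Since $|H_{kj}|=|H_{jk}|$, the operators $\kappa$ and $S$ commute.

Average over $y$ and $c$ with the probabilities given by $\ket{\mathrm{ref}}$. In both cases the mean of $v\kappa$ is $duq=d|H_{kj}|$. For a small entry the mean square is $du2^p\cdot duq\le2d^2|H_{kj}|^2$. For a large entry it is $\alpha\cdot duq\le(2/\lambda)d^2|H_{kj}|^2$. Averaging over $l$ as well gives
\begin{equation}\label{eq:moments}
\Pi\kappa S\Pi=X,\qquad
\|\Pi\kappa\Pi\|\le\frac{\Lambda_1}v,\qquad
\|\kappa\Pi\|^2\le\frac{2d\Lt^2}{\lambda v^2}=\frac{2\tau_-\tau_+}{\lambda(tv)^2}\le\frac{\lambda^4}9 .
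\end{equation}
The last step uses $\tau_-\le\lambda^5n$, $2\tau_+\le m^2n$ and $tv\ge\pi mn$. In particular $\|X\|\le\lambda^2/3$. The spectrum of $\kappa$ lies in $[0,\lambda/s_0]\cup\{1/s_0\}$.

The following two operations are exact, and each takes $\cO(\log N+b)$ gates.
\begin{enumerate}
\item \emph{Controlled $S$}, with two calls to $O_F^{\pm1}$ and $\cO(1)$ calls to $O_H$. Apply $O_F$, so that the registers hold $(j,k)$. If $H_{kj}\ne0$, apply its phase with one controlled gate per bit, and swap the two registers. Then apply $O_F^{-1}$. The flag recording $H_{kj}\ne0$ can be erased after the swap because it is symmetric in $j$ and $k$.
\item \emph{Any gate on $\cO(1)$ other qubits that depends on the value of $\kappa$}, with $\cO(1)$ calls to $O_L$ and $O_H$. Read $q$. A running OR of its bits gives the mask for $y\bmod2^p$, together with a one-hot encoding of $p$. One comparison then evaluates~\eqref{eq:round}. There are at most $b+2$ possible values of $\kappa$, so we apply one fixed controlled gate for each and uncompute.
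\end{enumerate}

\subsection{Simulating one segment}
\begin{proof}[Proof of the first part of Lemma~\ref{lem:segment}]
Take
\[
U_\sigma=\Cay(\sigma\kappa S)=e^{-2i\sigma S\arctan\kappa}.
\]
To apply it, record the eigenvalue of $S$ in a qubit using one controlled $S$. Then apply the phase by the second operation above, and erase the record.

We check~\eqref{eq:hyp} using~\eqref{eq:responseE} with $E=\sigma\kappa S$. Let $s\in\mathcal R$. An eigenvalue $x$ of $E$ with $|x|\le\lambda/s_0$ has $|1+isx|\ge1/2$. The eigenvalues $x=\pm1/s_0$ have $|1+isx|=|s\mp is_0|/s_0\ge\lambda$. So $\|(1+isE)^{-1}\|\le1/\lambda$. Since $|s|\le2/(m\lambda)$, the bounds~\eqref{eq:moments} give
\[
\|B_\sigma-i\sigma X\|\le\frac{2\lambda^2}{9m},\qquad
\|B_\sigma\|\le\frac{7\lambda^2}{18},\qquad
\|sB_\sigma\|\le\frac{7\lambda}{9m}.
\]
Thus~\eqref{eq:hyp} holds.

Use the program of Lemma~\ref{lem:program} with $M=4mn$ and $\theta=tv$, taking $n_0=M_0$. Its length is $J\le4c_0mn$. For $\lambda_0\le1/(12c_0)$, the error in Theorem~\ref{thm:cascade} is at most $(2e\sqrt\lambda)^n$. The error of the program is at most $(c_0\lambda^2/3)^{4mn}$. Both are at most $\lambda^{n/4}$ if $\lambda_0$ is small enough.

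We have block-encoded $A/(\nu\nu_1)$, where $\|A-e^{-iHt}\|=\cO(\lambda^{n/4})$ and $\nu\nu_1\le\frac43\sqrt2<2$. A rotation on one more qubit changes the block to $A/2$. One round of oblivious amplitude amplification~\cite{BCC+15} uses three calls to this circuit or its inverse, and block-encodes $\frac32A-\frac12AA^\dagger A$. This is also within $\cO(\lambda^{n/4})$ of $e^{-iHt}$. There are $\cO(mn)$ steps, each with $\cO(1)$ queries and an average of $\cO(W')$ gates.
\end{proof}

\subsection{Buffering the in-place queries}
\begin{proof}[Proof of the second part of Lemma~\ref{lem:segment}]
Now $\lambda=\lambda_0$, and $2d\Lm\le\lambda\alpha/2$, so every entry is small. Hence
\begin{equation}\label{eq:small}
\|\kappa\|\le\lambda/(2s_0),\qquad \|\kappa\Pi\|^2\le\lambda^5 .
\end{equation}
Put $g=\lfloor\lambda^3\min\{m,v/\Lambda_1\}\rfloor$. If $g=0$, then $mn=\cO(n+t\Lambda_1)$ and there is nothing to prove. So assume $g\ge1$.

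Add a register with values $0,\dots,g$, and let $\ket{\mathrm{ref}}$ include the value $0$. The values $1,\dots,g$ form the buffer. For $\sigma=\pm1$, put
\[
\rho=\frac{1-\kappa}{1+\kappa},\qquad \rho'=\sqrt{1-\rho^2},\qquad D=-i\sigma S.
\]
These operators commute. Define a unitary $U_\sigma$ on vectors $x=(x_0,\dots,x_g)$ by
\[
(U_\sigma x)_0=\rho x_0+\rho'Dx_g,\qquad
(U_\sigma x)_1=-\rho'x_0+\rho Dx_g,\qquad
(U_\sigma x)_{a+1}=-x_a\quad(1\le a<g).
\]
Let $U_0=1$, whose response is zero.

To find the response, solve $(1+zU_\sigma)x=(\psi,0,\dots,0)$. With $\zeta=z^gD$, the buffer equations give $Dx_g=\zeta\rho'(1+\rho\zeta)^{-1}x_0$. The remaining equation becomes $(1+z\widehat U)x_0=\psi$, where
\[
\widehat U=\frac{\rho+\zeta}{1+\rho\zeta}=\frac{1-\kappa Z}{1+\kappa Z},\qquad
Z=\frac{1-\zeta}{1+\zeta}=\frac{1+i\sigma z^gS}{1-i\sigma z^gS}.
\]
The calculation behind~\eqref{eq:responseE} therefore applies with $\kappa Z$ in place of $iE$:
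\[
B_\sigma(s)=\Pi\kappa Z\Pi-s\,\Pi\kappa Z^2(1+s\kappa Z)^{-1}\kappa\Pi .
\]
At $s=0$ we have $Z=i\sigma S$, so $B_\sigma(0)=i\sigma X$.

On $\mathcal R$ we have $g|s|\le2\lambda^2$. For small $\lambda_0$ it follows that $|z^g-1|=\cO(g|s|)$, that $\|Z-i\sigma S\|=\cO(g|s|)$, and that $\|Z\|\le2$. The constants here do not depend on $\lambda_0$. By~\eqref{eq:small}, $\|s\kappa Z\|\le1/2$, so there is no pole. Since $\kappa$ commutes with $S$,
\[
\|\Pi\kappa(Z-i\sigma S)\Pi\|\le\|\Pi\kappa\Pi\|\,\|Z-i\sigma S\|=\cO(|s|\,g\Lambda_1/v)=\cO(|s|\lambda^3).
\]
The second term of $B_\sigma$ is $\cO(|s|\lambda^5)$, and $\|X\|\le\lambda^{5/2}$. So the left side of the inequality in~\eqref{eq:hyp} is $\cO(|s|\lambda^{5/2})=\cO(\lambda^{3/2}/m)$. This is at most $\lambda/m$ for small $\lambda_0$, and the error analysis above goes through unchanged.

Apart from $D$, the unitary $U_\sigma$ is a rotation depending on $\kappa$ together with a signed cyclic shift. It takes $\cO(W')$ gates and no in-place query. Any amplitude that enters the buffer stays there for exactly $g$ steps. During that time its counter, ancilla and edge registers are untouched. So we need not apply $D$ at the exit. We may instead apply it to the whole buffer after every $g$th step, since each amplitude is then hit exactly once. The number of in-place queries is $\cO(mn/g)=\cO(n+mn\Lambda_1/v)=\cO(n+t\Lambda_1)$.
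\end{proof}

\subsection{Choice of parameters}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:inplace}]
Let $\ell=\log((\tau+4)/\epsilon)$, and let $C$ be a large constant. We always take the least $m$ that the relevant part of Lemma~\ref{lem:segment} allows. Then
\[
mn=\cO(n+\sqrt{\tau_+n}),\qquad m=\cO(\sqrt d),
\]
the latter because $n\ge\tau_-$ and $\tau_+\le d\tau_-$. In every case below $n=\cO(\ell)$. Hence $W'=\cO(W)$, and the gate and qubit counts follow from the query counts.

Suppose first that $\tau_-\le\ell$. For Theorem~\ref{thm:main}, take $n=\lceil C(\tau_-+r)\rceil$ and $\lambda=(\tau_-/n)^{1/5}$. With $y=L/\tau_-$,
\[
\frac n{\tau_-}\ge C\Big(1+\frac y{\log(e+y)}\Big)\ge\sqrt{e+y}.
\]
So $n\log(n/\tau_-)\ge CL/2$, and $\lambda^{n/4}\le\epsilon^{C/40}$. The error is at most $\epsilon$ for large $C$. Since $\tau_-\le\tau=\sqrt{\tau_-\tau_+}$, the query count is $\cO(\tau+\sqrt{\tau_+r}+r)$.

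For Theorem~\ref{thm:inplace}, take $n=\lceil C(\tau_-+L)\rceil$ and $\lambda=\lambda_0$. The stated counts follow in the same way, using $\tau_-\le t\Lambda_1$.

Now suppose that $\tau_->\ell$. Split the evolution into $R=\lceil\tau_-/\ell\rceil$ equal segments, and for each take $\lambda=\lambda_0$ and $n=\lceil C\ell\rceil$. Since $\log(R/\epsilon)\le\ell$, each segment has error at most $\epsilon^2/(2R^2)$. By~\eqref{eq:vector}, the segments can share their ancillas, and the total error is at most $\epsilon$. As $Rn=\cO(\tau_-)$, the number of queries is $\cO(Rn+\sqrt{\tau_+Rn})=\cO(\tau)$. In the buffered version, $\cO(Rn+t\Lambda_1)=\cO(t\Lambda_1)$ of them are in place.
\end{proof}

\section{Sparse Hamiltonian simulation lower bound}\label{sec:lower}
We build a Hamiltonian whose evolution prepares uniform superpositions over $\Theta(t\Lambda_1)$ hidden sets, one after another. The clock is the spin chain used in~\cite{BACS07,Low19}. Preparing one such state is a version of index erasure~\cite{Shi02}, whose square-root cost was established by Ambainis, Magnin, Roetteler and Roland~\cite{AMRR11}. Our setting has many instances, padded lists, and a value oracle that tests membership in the sets, so we give a direct adversary argument. As in~\cite{Zha19}, we describe the input by its deviation from a uniform superposition.

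\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The instances.} Put
\[
\eta=\frac{\Lt^2}{\Lambda_1},\qquad
k=\min\Big\{\Big\lfloor\frac{\Lambda_1}\eta\Big\rfloor,\Big\lfloor\frac d2\Big\rfloor\Big\},\qquad
D=\Big\lfloor\frac d{2k}\Big\rfloor,\qquad
n=\Big\lfloor\frac{2t\Lambda_1}{3\pi}\Big\rfloor-1 .
\]
By~\eqref{eq:normal}, $1\le\Lambda_1/\eta\le d$. So $\Lambda_1/3\le k\eta\le\Lambda_1$ and $kD\ge d/4$. Also $n\ge1$ and $n=\Omega(t\Lambda_1)$.

The input has $n$ \emph{blocks} of $k$ \emph{sites}. Site $(j,l)$ holds a name $x_{jl}\in[M]$ and an offset $o_{jl}\in[D]$. Let $\mathcal S_j=\{x_{j1},\dots,x_{jk}\}$. Below, $o(1)$ refers to $M,b\to\infty$ with $n$ and $d$ fixed. For all but a fraction $o(1)$ of the inputs, the names within each block are distinct; call these inputs \emph{valid}.

Fix a set $\mathcal K$ of $k$ symbols outside $[M]$. The system consists of a clock $j\in\{0,\dots,n\}$ and $n$ registers with basis $\mathcal K\cup[M]$. We adjoin $d$ dummy basis states, on which $H$ vanishes. Let $T_j=\sum_{y\in\mathcal S_j}\sum_{a\in\mathcal K}\ket y\bra a$ act on register $j$, and put
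\[
H=\sum_{j=1}^n\omega_j\big(\ket j\bra{j-1}\otimes T_j+\text{h.c.}\big),\qquad
\omega_j=\frac\pi{2tk}\sqrt{j(n+1-j)}\le\frac\eta2 .
\]
A row has at most $2k$ nonzero entries. Hence $\|H\|_{\max}\le\eta\le\Lm$, $\|H\|_1\le k\eta\le\Lambda_1$, and $\|H\|_{1\to2}^2\le k\eta^2\le\Lt^2$.

Write $\ket{\mathcal S}$ for the uniform superposition over a set $\mathcal S$. For valid inputs, $T_j=k\ket{\mathcal S_j}\bra{\mathcal K}$. On the states $\ket j\ket{\mathcal S_1}\cdots\ket{\mathcal S_j}\ket{\mathcal K}\cdots\ket{\mathcal K}$, the operator $tH$ acts as $\pi$ times the $x$-component of a spin $n/2$. Therefore
\begin{equation}\label{eq:transfer}
e^{-iHt}\ket0\ket{\mathcal K}^{\otimes n}=(-i)^n\ket n\ket{\mathcal S_1}\cdots\ket{\mathcal S_n}.
\end{equation}
Rounding the $\omega_j$ down to $b$ bits changes this state by $o(1)$.

The list of a row with clock value $j$ has the following positions.
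\begin{itemize}
\item If $j\ge1$, there is one for each $a\in\mathcal K$. It holds the row obtained by lowering the clock and setting register $j$ to $a$.
\item If $j<n$, there is one for each $(l,o)\in[k]\times[D]$. If $o=o_{j+1,l}$, it holds the row obtained by raising the clock and setting register $j+1$ to $x_{j+1,l}$.
\end{itemize}
There are at most $k+kD\le d$ of these. Every position not yet filled holds a dummy state of its own, and the dummy rows have fixed lists.

Thus a query to $O_L$ depends on at most one site. A query to $O_H$ depends on at most one bit $[y\in\mathcal S_j]$. We choose $O_F$ so that its action on a row depends only on block $j+1$, and make it the identity if that block has a repeated name.

\emph{The progress measure.} Run the algorithm on the initial state in~\eqref{eq:transfer}, with the input stored in a further register in uniform superposition. Each site starts in the state $\ket{e}\ket{e'}$, where $e$ and $e'$ are the uniform superpositions over $[M]$ and $[D]$.

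Let $A_{jl}$ be the contraction that acts on site $(j,l)$ and creates a new register, by
\[
\ket\phi\ket\chi\ \longmapsto\ \langle e'|\chi\rangle\,\ket e\ket{e'}\otimes\big(1-\ket e\bra e\big)\ket\phi_{\mathrm{new}} .
\]
Define
\[
A_j=\frac1{\sqrt k}\sum_{l=1}^kA_{jl},\qquad G_j=(1+A_j^\dagger A_j)^{-1}.
\]
Then $0\le G_j\le1$, and $G_j$ acts only on block $j$. We track $\sum_j\langle G_j\rangle$. Each $A_j$ annihilates the initial state, so the sum starts at $n$. Gates other than queries do not change it.

\emph{The final value.} For $\phi\perp e$, let $\Psi(\phi)$ be the state of block $j$ that is $k^{-1/2}$ times the sum over $l$ of the initial state with the $l$th name replaced by $\phi$. The map $A_j$ sends $\Psi(\phi)$ to the initial state tensored with $\phi$, and $A_j^\dagger$ sends that back. So $G_j\Psi(\phi)=\frac12\Psi(\phi)$.

Under the ideal evolution~\eqref{eq:transfer}, block $j$ and register $j$ end within $o(1)$ of
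\[
\frac1{\sqrt M}\sum_{y\in[M]}\Psi\big((1-\ket e\bra e)\ket y\big)\otimes\ket y .
\]
Indeed, the terms removed by the projection have total norm $\sqrt{k/M}$. By~\eqref{eq:vector}, the true final state is within $1/4+o(1)$ of the ideal one. So $\langle G_j\rangle\le3/4+o(1)$ at the end, and the sum must fall by $n/4-o(1)$.

\emph{The effect of a query.} We use the following fact. If $O$ and $O'$ are unitary and $\|O'A_j-A_jO\|\le\delta$, then $\|O^\dagger G_jO-G_j\|\le\delta$. To see this, put $A'=O'^\dagger A_jO$ and $G'=(1+A'^\dagger A')^{-1}=O^\dagger G_jO$. Then
\[
G_j-G'=G_j\big[(A'-A_j)^\dagger A'+A_j^\dagger(A'-A_j)\big]G',
\]
while $\|A'-A_j\|\le\delta$ and $\|A'G'\|,\|G_jA_j^\dagger\|\le1/2$.

A query is block diagonal in its address; for $O_F$ the address is the row. For a fixed address it involves at most one block $j$, and commutes with all the other $G_{j'}$. It therefore suffices to bound its effect on one $G_j$ for a fixed address. The same bounds hold for inverse and controlled queries.

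A query to $O_F$ changes $\langle G_j\rangle$ by at most $1$.

Let $O$ be a query to $O_L$ at position $(l,o)$. It commutes with $A_{jl'}$ for $l'\ne l$. It agrees with a fixed input-independent unitary except when $o_{jl}=o$. If $P_o$ projects onto that event, then $\|P_oA_{jl}\|,\|A_{jl}P_o\|\le D^{-1/2}$. Taking $O'=O\otimes I$ gives $\delta\le4/\sqrt{kD}\le8/\sqrt d$.

Let $O$ be a query to $O_H$ that depends on $[y\in\mathcal S_j]$. Let $O'$ act in the same way, but count the content of the new register as an additional member of $\mathcal S_j$. The map $A_{jl}$ consists of three operations:
\begin{enumerate}
\item It projects the offset onto $e'$. This commutes with $O$.
\item It moves the name to the new register and resets the site to $e$. This intertwines $O$ and $O'$ unless the reset name equals $y$, so it contributes at most $2/\sqrt M$.
\item It applies $1-\ket e\bra e$ to the new register. Since $O'=O\otimes I$ unless that register holds $y$, the commutator with $O'$ has norm at most $4/\sqrt M$.
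\end{enumerate}
Hence $\delta\le6\sqrt{k/M}$, which is at most $8/\sqrt d$ for large $M$.

Altogether $\Qin+8Q/\sqrt d\ge n/4-o(1)$. The $o(1)$ term does not depend on the algorithm, so fixing $M$ and $b$ large enough proves the theorem.
\end{proof}

\section{Application to adjacency lists}\label{sec:lists}
\begin{proof}[Proof of Corollary~\ref{cor:lists}]
The algorithm of Theorem~\ref{thm:inplace} uses $O_F$ only to apply controlled $S$. Given $(j,l)$, one call each to $O_L$ and $O_H$ reveals $k=f(j,l)$ and $H_{kj}$. If the entry is nonzero, exactly one $l'\in[d]$ has $f(k,l')=j$. Exact amplitude amplification~\cite{BHMT02} finds it, without garbage, using $\cO(\sqrt d)$ calls to $O_L$.

Apply the phase of the entry, swap $(j,l)$ with $(k,l')$, and run the same computation backwards. This erases the old pair because the map on pairs is an involution. So $S$ costs $\cO(\sqrt d)$ out-of-place queries.

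Since $\Lm\le\Lt\le\Lambda_1$, the total is $Q+\cO(\sqrt d\,\Qin)=\cO(\sqrt d\,(t\Lambda_1+L))$. The lower bound is Theorem~\ref{thm:lower} with $\Qin=0$. For the last two statements take $\Lambda_1=\sqrt d\Lt$ and $\Lambda_1=d\Lm$, respectively.
\end{proof}

\section{Application to black-box unitaries}\label{sec:unitary}
\begin{proof}[Proof of Corollary~\ref{cor:unitary}]
We use the reduction employed in~\cite{BC12,Low19}. For a unitary $V$, the Hamiltonian $H=\ket0\bra1\otimes V+\ket1\bra0\otimes V^\dagger$ is $d$-sparse and satisfies $H^2=1$. Hence $e^{-i\pi H/2}\ket1\ket\psi=-i\ket0V\ket\psi$.

Apply Theorem~\ref{thm:main} with $t=\pi/2$ and $\Lt=\Lm=2$; the slack allows for rounding of the entries. At constant error $r=\cO(1)$, both $\tau$ and $\sqrt{\tau_+}$ are $\cO(\sqrt d)$, and $W=\cO(\log N+b)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The optimal query complexity of sparse Hamiltonian simulation can be reached with a gate overhead linear in the size of the oracle registers, up to an additive double logarithm. The in-place oracle assumed by the fast algorithms is necessary. At constant error, the number of times it must be used is set by $t\|H\|_1$.

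Several questions remain. The double logarithm comes from the counter, the clock and the selection of instructions, and we do not know whether it can be removed. Our gate set is continuous, and synthesizing each rotation over a finite set would restore a logarithmic factor. Theorem~\ref{thm:inplace} has $L$ where Theorem~\ref{thm:main} has $r$, and Theorem~\ref{thm:lower} does not address precision. Finally, our absolute constants are large, and we have made no attempt to reduce them.

\appendix
\section{A program with logarithmic selection cost}\label{app:program}
The degree of a Laurent polynomial is the largest absolute value of its exponents. For real $x$ we write $c=\Cay(x)$, so that $|c|=1$ and $|c-1|\le2|x|$. Conversely, $|x|\le|c-1|$ when $|c-1|\le1$.

We first need a window function. For $0<\rho\le1$ and an integer $M\ge1$, put $A=\lceil24/\rho^2\rceil$ and $y=|c-1|^2/4=(2-c-c^{-1})/4$. Let $\xi$ be binomial with parameters $AM$ and $y$, and define
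\[
\chi_{\rho,M}(c)=\Pr[\xi<M].
\]
This is a Laurent polynomial of degree at most $AM$, with values in $[0,1]$ on the unit circle. It satisfies
\begin{equation}\label{eq:window}
1-\chi_{\rho,M}\le(eAx^2)^M,\qquad\text{and}\qquad \chi_{\rho,M}\le e^{-2M}\quad\text{if }|c-1|\ge\rho .
\end{equation}
The first bound follows from $\Pr[\xi\ge M]\le\binom{AM}My^M$. The second follows from $\Pr[\xi<M]\le e^M\,\mathbb Ee^{-\xi}\le e^{M-AMy/2}$.

\begin{lemma}\label{lem:poly}
There is a constant $c_1\ge32$ with the following property. For every integer $M\ge1$ and every $0\le\theta\le M$, there is a Laurent polynomial $P$ of degree at most $c_1M$, with $|P|\le1$ on the unit circle, such that
\[
|P(\Cay(x))-e^{-i\theta x}|\le(c_1|x|)^M\qquad(x\in\mathbb R).
\]
\end{lemma}
\begin{proof}
The target is $\varphi(c)=\exp(-\theta\frac{1-c}{1+c})$. It is analytic and bounded by $e^M$ on the complex disc $|c-1|\le1$. Its Taylor coefficients at $c=1$ are therefore at most $e^M$ in modulus. Let $\varphi_M$ be the sum of the terms of order less than $M$. On the unit circle,
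\[
|\varphi_M|\le(2e)^M,\qquad\text{and}\qquad |\varphi_M-\varphi|\le\tfrac87(e|c-1|)^M\le1\quad\text{if }|c-1|\le\tfrac18 .
\]
Put $P_0=\chi_{1/8,M}\,\varphi_M$. By~\eqref{eq:window}, $|P_0|\le2$ on the whole circle. For $|x|\le1/16$,
\[
|P_0-\varphi|\le\tfrac87(2e|x|)^M+(eAx^2)^M .
\]
The map $\zeta\mapsto\zeta(3-|\zeta|^2)/2$ fixes the unit circle pointwise. It sends the disc of radius $2$ into the unit disc, with Lipschitz constant $9/2$. So $P=P_0(3-|P_0|^2)/2$ has the required properties for $|x|\le1/16$, if $c_1$ is large enough. For larger $|x|$ the error bound is at least $2$ and holds trivially.
\end{proof}

We also use generalized quantum signal processing~\cite{MW24}. It states that if a polynomial of degree $q$ is bounded by $1$ on the unit circle, then its value at a unitary is block-encoded exactly by $q$ controlled calls to that unitary, interleaved with $q+1$ gates on the control qubit. For a Laurent polynomial $P$ of degree $q$, apply this to $c^qP(c)$ and follow it with $q$ inverse calls. Taking $\Sigma_k=\ket1\bra1$ for a controlled call, $\Sigma_k=-I$ for an inverse call and $\Sigma_k=0$ for padding, we obtain a one-ancilla program of length $\cO(q)$.

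\begin{proof}[Proof of Lemma~\ref{lem:program}]
It suffices to treat a scalar $X=x$. Put $p=\lceil2\log M\rceil$, $R=\lceil M/p\rceil$ and $\rho=1/(e^2c_1)$.

\emph{The periodic part.} Let $P_1$ be the polynomial of Lemma~\ref{lem:poly} for the parameters $(p,\theta/R)$. It is block-encoded by a program whose length $J_1=\cO(p)$ is a power of two. Repeat that program $R$ times on the same ancilla. The resulting block $F(c)$ is a Laurent polynomial of degree $\cO(M)$, with $|F|\le1$ on the circle.

If $|c-1|\le\rho$, each repetition has error at most $e^{-2p}$. By~\eqref{eq:vector},
\[
|F(c)-e^{-i\theta x}|\le\sqrt2\,Re^{-p}\le\sqrt2/M\qquad(|c-1|\le\rho).
\]

\emph{The correction.} Let $P_2$ be the polynomial of Lemma~\ref{lem:poly} for $(M,\theta)$. Define
\[
\Delta=\chi_{\rho,M}\,(P_2-F)=\sum_{|j|\le q}\delta_jc^j,\qquad q=\cO(M).
\]
For $|c-1|\le\rho$ we have $|\Delta|\le\sqrt2/M+e^{-2M}\le2/M$. Elsewhere on the circle, $|\Delta|\le2e^{-2M}\le2/M$ by~\eqref{eq:window}. Parseval's identity and the Cauchy--Schwarz inequality give
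\[
\sum_j|\delta_j|\le\frac{2\sqrt{2q+1}}M\le\frac13\qquad\text{for }M\ge M_0 .
\]
Moreover $F+\Delta=(1-\chi_{\rho,M})F+\chi_{\rho,M}P_2$. So for $|x|\le1$,
\[
|F+\Delta-e^{-i\theta x}|\le2(eAx^2)^M+(c_1|x|)^M\le(c_0|x|)^M .
\]

\emph{The program.} Add an index register with values $\star$ and $-q,\dots,q$. On index $\star$, the instructions $k<RJ_1$ are those of the periodic part. On index $j$, the instructions $k<|j|$ have sign $\operatorname{sgn}j$ and trivial $V_k$, and so apply $c^j$. All other instructions are idle. The length $J$ is the least power of two that is at least $\max\{RJ_1,q\}$, which is $\cO(M)$.

Put $\nu_1=1+\sum_j|\delta_j|$. With the signal-processing qubit in state $\ket0$, take
\[
\ket\phi=\frac1{\sqrt{\nu_1}}\Big(\ket\star+\sum_je^{i\arg\delta_j}\sqrt{|\delta_j|}\,\ket j\Big),\qquad
\ket{\phi'}=\frac1{\sqrt{\nu_1}}\Big(\ket\star+\sum_j\sqrt{|\delta_j|}\,\ket j\Big).
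\]
Then $\nu_1\bra{\phi'}\mathcal V(x)\ket\phi=F+\Delta$, and both states take $\cO(M)$ gates.

To select instruction $k$, compare $k$ with $RJ_1$ and with $|j|$, and look up the low bits $k\bmod J_1$ in a table of $J_1$ entries. The comparisons take $\cO(\log M)$ gates. The lookup takes $\cO(J_1)=\cO(\log M)$ gates by unary iteration~\cite{BGB+18}.
\end{proof}

\end{document}
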